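\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[letterpaper,hmargin=1.1in,vmargin=1.0in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pp}{\mathbb P^1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fe}{\mathfrak e}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fr}{\mathfrak r}
\newcommand{\ab}{\mathrm{ab}}
\title{Cyclotomic Constants in the\\Preimage Towers of Rational Maps}
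\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
We determine, up to a finite extension, the constant field of the generic preimage tower of every rational map in characteristic zero. Unless the map is Latt\`es, this field is cyclotomic. It is generated by the $\ell$-power roots of unity for the primes $\ell$ that occur with unbounded exponent in the section indices of geometric monodromy. Each such prime divides both the degree and the local degree at a periodic critical point. The critical orbits need not be finite. A cyclotomic upper bound was known for polynomials, where it comes from inertia at infinity. In its place we use an automorphism of a nilpotent Lie algebra, obtained by inserting one element in all sections at once. We also show that the outer Galois action on geometric monodromy is faithful, and we decide three conjectures of Peng.
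\end{abstract}

\section{The constants and the section indices}

Let $K$ be a field of characteristic zero with algebraic closure $k$, and let $f\in K(z)$ have degree $d\geq2$. Write $f^n$ for its $n$th iterate. For an indeterminate $t$, let $E$ be generated over $K(t)$ by the roots of all the equations $f^n(z)=t$, and let $C_\infty=E\cap k$. The arithmetic group $A=\Gal(E/K(t))$ and the geometric group $G=\Gal(kE/k(t))$ act faithfully on the tree of roots, and
\[
1\longrightarrow G\longrightarrow A\longrightarrow\Gal(C_\infty/K)\longrightarrow1 .
\]
Let $G_n$ be the image of $G$ at level $n$. The section indices of Peng \cite{peng} are the integers
\[
 I_n=|G_1|\,|G_n|^d/|G_{n+1}| .
\]
Each divides the next, and their prime factors are at most $d$. Let $m$ be the product of the primes whose exponent in $I_n$ is unbounded.

\begin{theorem}\label{thm:main}
If $f$ is not a Latt\`es map, there is a finite extension $F/K$ such that
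\[
 FC_\infty=F(\mu_{m^\infty}).
\]
Every prime factor of $m$ divides $d$ and divides the local degree of $f$ at some periodic critical point.
\end{theorem}

Thus, apart from a finite part, the tower carries no constants other than roots of unity, and the orders of the geometric groups say which ones occur. Section~\ref{sec:cons} treats Latt\`es maps. It shows that they must be excluded and that $F$ cannot be omitted.

The field $C_\infty$ is discussed in Jones's survey \cite[Section 3.1]{jones}. Pink computed it for quadratic polynomials \cite{pink}, and Adams--Hyde for unicritical ones. They also proved $C_\infty\subseteq K(\mu_{d^\infty})$ for every polynomial \cite[Theorem 1.5]{adams-hyde}. Their proof rests on the self-centralizing inertia group at infinity, which they identify as an obstacle to treating rational maps \cite[Section 1.3]{adams-hyde}. Beyond polynomials, the general results we know of are lower bounds and finiteness criteria. Hamblen--Jones produce roots of unity when $f$ factors through a power map whose two critical points are periodic for $f$ \cite[Theorem 1.2]{hamblen-jones}. Peng produces them from unbounded abelianizations \cite[Theorem 1.2]{peng}. Fari\~na-Asategui proves that $C_\infty/K$ is finite when $G$ is branch \cite[Theorem 2]{farina}, and Zhu verifies this hypothesis for polynomials whose finite critical points all wander \cite{zhu}. Peng conjectured that, for postcritically finite (PCF) maps over number fields, $C_\infty/K$ is finite exactly when $I_n$ is bounded. That is the distinction between $m=1$ and $m>1$. The main content of Theorem~\ref{thm:main} is the upper bound on $C_\infty$ when $m>1$.

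Section~\ref{sec:nil} shows that all relations among sections take place in one virtually nilpotent quotient of $G$. Section~\ref{sec:diag} finds a grading of part of its Lie algebra that the Galois group must respect, and deduces the theorem.

\subsection{Sections}

Enlarging $K$ does not change $G$ and replaces $C_\infty$ by its compositum with the new field. We therefore assume that $K$ is finitely generated and $k\subset\mathbb C$. Call $f$ \emph{special} if it is a Latt\`es map or is conjugate over $k$ to $z^{\pm d}$ or to a signed Chebyshev polynomial. Passing to an iterate does not change $A$, $G$, $C_\infty$, or whether $f$ is special.

Let $X$ be the first level of the tree. For $x\in X$ fix a $k$-embedding $\iota_x:kE\to kE$ with $\iota_x(t)=x$. These embeddings identify level $n$ with $X^n$ and define sections $a|_x=\iota_{ax}^{-1}a\iota_x$, and then $a|_v$ for every vertex $v$. Since $\iota_x$ fixes the constants,
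\begin{equation}\label{eq:diag}
 a|_v\in aG\qquad(a\in A).
\end{equation}
A subscript $v$, $w$ or $x$ denotes a vertex stabilizer, and $\St(n)$ denotes a level stabilizer. The section homomorphism $\phi_v$ is a restriction map of Galois groups, so it maps $G_v$ onto $G$ and $A_v$ onto $A$. Let $H\leq G^d$ be the group of section tuples of $\St_G(1)$. Then $I_n$ is the index of its image in $G_n^d$, and the supernatural index $[G^d:H]$ is the least common multiple of the $I_n$.

Write $v*g$ for the automorphism that acts as $g$ on the subtree at $v$ and trivially elsewhere. For $v\in X^n$ put
\[
 R_n=\{g\in G: v*g\in G\}.
\]
Conjugation shows that $R_n$ is independent of $v$ and is a closed normal subgroup of $A$. We have $R_{n+1}\leq R_n$ and $x*R_{n+1}\leq R_n$. An element $g\in R_n$ lies in $R_{n+1}$ exactly when $v*g\in R_1$.

\subsection{Inertia}\label{sec:inertia}

Let $P$ be the postcritical set, and let $P_\infty$ be the union of the cycles that contain a critical point. At a place $\omega$ of $kE$ over $t=p$, a vertex $v\in X^n$ has a value $v(\omega)\in f^{-n}(p)$. A fixed compatible system of roots of unity singles out a generator $\gamma_\omega\in G$ of inertia. Its cycles on $X^n$ correspond to the points of $f^{-n}(p)$. The cycle through $v$ has length $r=\deg_{v(\omega)}f^n$, and $\gamma_\omega^r|_v$ is the chosen generator at a place over $v(\omega)$.

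In particular $\gamma_\omega=1$ for $p\notin P$. Let $\beta$ be the product of the local degrees of $f$ at its critical points. A backward orbit passes at most once through each critical point outside $P_\infty$. Hence $\gamma_\omega^\beta=1$ for $p\notin P_\infty$. For $p\in P_\infty$, the order of $\gamma_\omega$ has infinite $\ell$-part only if $\ell$ divides a local degree on the cycle of $p$.

The set $P$ is a finite union of forward orbits. So each of its points has finitely many iterated preimages in $P$, and only finitely many points have two preimages in $P$. For $n=1$, the next lemma is essentially \cite[Proposition 3.4 and Remark 3.6]{zhu}.

\begin{lemma}\label{lem:ram}
The quotient $G/R_n$ is unramified outside a set of $s_n=O(n)$ points. In particular it is topologically finitely generated.
\end{lemma}
\begin{proof}
There is a finite $P_0\subseteq P$ such that each $p\in P\setminus P_0$ is, for every $n$, the only point of $P$ in its fiber under $f^n$. The map $f^n$ has at most $(2d-2)n$ critical values. After discarding that many more points $p$, we may suppose that $f^n(p)$ is not one of them. An inertia generator over $f^n(p)$ then fixes level $n$. One of its sections there generates inertia over $p$, and the others are trivial. So the inertia groups over $p$ lie in $R_n$.
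\end{proof}

\section{A nilpotent branching quotient}\label{sec:nil}

In this section and the next, $f$ is not special unless we say otherwise.

\subsection{Pairs of sections}

\begin{proposition}\label{prop:genus}
If $(x_n)$ and $(y_n)$ are distinct rays of the tree, then $k(x_n,y_n)$ has genus at least two for some $n$.
\end{proposition}

Appendix~\ref{app:genus} contains the proof. Pakovich studies such curves in \cite{pak-curves,pak-tame}. For his tame maps the genus is already at least two at the level where the rays separate. The next lemma is modeled on Nori's weak Lefschetz theorem \cite{nori}.

\begin{lemma}\label{lem:pairs}
For large $n$ and all $v,w\in X^n$ with different first letters, the group $\Delta=\{(g|_v,g|_w):g\in G_v\cap G_w\}$ is open in $G\times G$.
\end{lemma}
\begin{proof}
Genus does not decrease in a cover. By Proposition~\ref{prop:genus} and compactness, there is a level $n_0$ at which all these pairs generate fields of genus at least two. Such a field has degree at most $d^{2n_0}$ over $k(t)$. For a pair at level $n\geq n_0$ put $Z=k(v,w)$ and $\delta=[Z:k(v)]=[Z:k(w)]$. Riemann--Hurwitz gives $2g(Z)-2\geq2\delta d^{n-2n_0}$.

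The projections $W_1,W_2$ of $\Delta$ are open, and by Goursat's lemma $\Delta$ is their fiber product over a common quotient. It suffices to bound the order of each finite quotient $Q$ of that group. The kernel $W_i'$ of $W_i\to Q$ contains $R_n$. Let $Y_1,Y_2$ be the fixed fields of $\phi_v^{-1}(W_1')$ and $\phi_w^{-1}(W_2')$. These two subgroups meet $G_v\cap G_w$ in the same group, so
\[
 \widetilde Z=Y_1Y_2=ZY_1=ZY_2,\qquad [\widetilde Z:Z]=|Q|,\qquad \delta_i:=[\widetilde Z:Y_i]\leq\delta .
\]
By Lemma~\ref{lem:ram}, $Y_1/k(v)$ and $Y_2/k(w)$ have at most $s_n$ branch points. Hence $\delta_i(2g(Y_i)-2)\leq s_n\delta|Q|$. The Castelnuovo--Severi inequality \cite[Theorem 3.11.3]{stich} for the compositum $Y_1Y_2$ reads
\[
 2g(\widetilde Z)-2\leq\delta_1(2g(Y_1)-2)+\delta_2(2g(Y_2)-2)+2\delta_1\delta_2 .
\]
The left side is at least $|Q|(2g(Z)-2)$. Therefore $|Q|(d^{n-2n_0}-s_n)\leq\delta$, and the factor in parentheses is positive for large $n$.
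\end{proof}

The following is a variant of the usual commutator argument for subdirect products that are large on pairs; compare \cite{bhms}.

\begin{lemma}\label{lem:nil}
Every $G/R_n$ is virtually nilpotent.
\end{lemma}
\begin{proof}
By passing to an iterate, it is enough to treat $G/R_1$. Fix $x\in X$ and a level $n$ as in Lemma~\ref{lem:pairs}. List its vertices below $x$ as $v_1,\ldots,v_a$ and the others as $w_1,\ldots,w_b$. Let $L_v$ be the kernel of $\phi_v$ on $S=\St_G(n)$. Each $L_{v_i}L_{w_j}$ is open in $S$ by the lemma. So is their intersection $S'$. Put
\[
 L_{i,j}=S\cap L_{v_1}\cap\cdots\cap L_{v_i}\cap L_{w_1}\cap\cdots\cap L_{w_j}.
\]
For $i<a$ and $j<b$ we have $[L_{i,j},S']\leq[L_{i,j},L_{v_{i+1}}L_{w_{j+1}}]\leq L_{i+1,j}L_{i,j+1}$. By induction, all commutators of length $a+b$ in $S'$ lie in $L_{a,0}L_{0,b}$. Now $\phi_x(L_{a,0})=1$ and $\phi_x(L_{0,b})\leq R_1$. So the open subgroup $\phi_x(S')$ is nilpotent modulo $R_1$.
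\end{proof}

\subsection{Stable subgroups}

Let $U$ be an open subgroup of $G$ that is normal in $A$. The group $U^{(n)}=\phi_v(U_v)$ does not depend on $v\in X^n$. It is again open in $G$ and normal in $A$, and $U^{(n+1)}=(U^{(n)})^{(1)}$. The passage from a self-similar open subgroup to a semiconjugacy, used below, is due to Adams \cite{adams}. See also Pakovich's generalized Latt\`es maps \cite{pak-lattes}.

\begin{lemma}\label{lem:stable}
The $U^{(n)}$ form a finite set. There is a level-transitive open subgroup $G^\circ\leq G$, normal in $A$ and contained in $U^{(n)}$ for all large $n$, such that
\begin{equation}\label{eq:stable}
 G^\circ_v=\phi_v^{-1}(G^\circ)\quad\text{for every vertex }v.
\end{equation}
The associated Galois cover $\theta:Y\to\Pp$ has genus zero. There is a map $\tilde f:Y\to Y$ of degree $d$ with $\theta\tilde f=f\theta$, and this square is a normalized fiber product. The geometric group of $\tilde f$ is $G^\circ$.
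\end{lemma}
\begin{proof}
For $v\in X^n$ we have
\begin{equation}\label{eq:ineq}
 [G:U^{(n)}]\leq[G_v:U_v]\leq[G:U].
\end{equation}
If $G/U$ is ramified over the finite set $\Sigma_U\subseteq P$, then $G/U^{(n)}$ is unramified outside $P\cap f^{-n}(\Sigma_U)$. These sets lie in one finite set. There are finitely many covers of bounded degree branched over it, so the sequence $U^{(n)}$ is eventually periodic. Let $G^\circ$ be the intersection of the members of its cycle. Then $G^{\circ(n)}\leq G^\circ$, so both inequalities in \eqref{eq:ineq} are equalities for $G^\circ$. The second equality gives transitivity. The first gives $\ker\phi_v\leq G^\circ$, and with it \eqref{eq:stable}.

In terms of fields, \eqref{eq:stable} says that $k(Y)k(x)=\iota_xk(Y)$. This field has degree $d$ over $k(Y)$ by transitivity, and the inclusion defines $\tilde f$. The same identity at level $n$ identifies $kE$ with the preimage tower of $\tilde f$. A curve with a self-map of degree $d\geq2$ has genus at most one, and genus one would make $f$ a Latt\`es map.
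\end{proof}

\subsection{Bounding the dimension}

A finitely generated virtually nilpotent profinite group has a characteristic open subgroup that is torsion-free and nilpotent. Write $\Lie_\ell$ for the $\Q_\ell$-Lie algebra of the pro-$\ell$ factor of such a subgroup. For quotients of $G$ it vanishes when $\ell>d$.

\begin{proposition}\label{prop:N}
There is a closed $N\leq G$, normal in $A$, such that $G/N$ is finitely generated and virtually nilpotent and $x*N\leq N$ for all $x\in X$. Moreover $\Lie_\ell(G/N)\neq0$ exactly when $\ell\mid m$.
\end{proposition}
\begin{proof}
Fix $\ell$, put $\fn_n=\Lie_\ell(G/R_n)$, and let $\fr_n$ be the kernel of $\fn_{n+1}\to\fn_n$. Insertion at $v\in X^n$ embeds $R_n/R_{n+1}$ in $G/R_1$. It therefore embeds $\fr_n$ in $\fn_1$, and $a\in A_v$ acts on the image as $a|_v$ acts on $\fr_n$. We use this twice to bound $\dim\fn_n$.

First choose $U$, open in $G$ and normal in $A$, with nilpotent image in $G/R_1$. It acts unipotently on $\fn_1$, so $U^{(n)}$ acts unipotently on $\fr_n$. The group $W=\bigcap_{n\geq0}U^{(n)}$ is open by Lemma~\ref{lem:stable} and acts unipotently on every $\fn_n$. On $\fn_n^\ab$ it acts through a finite group, hence trivially. A $W$-invariant homomorphism from an open normal subgroup of $W$ to $\Q_\ell$ extends uniquely to $W$. So the dual of $\fn_n^\ab$ embeds, equivariantly for $A$, in the space $\operatorname{Hom}(W,\Q_\ell)$ of continuous homomorphisms. These kill all finite inertia groups. Thus $\fn_n^\ab$ is a quotient of $H_1(Y_W',\Q_\ell)$, where $Y_W'$ is the curve of $W$ with the points over $P_\infty$ removed. In particular the number of generators of $\fn_n$ is bounded.

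Next, $Y_W'$ has a model over a finite extension of $K$. By Weil's theorem, a Frobenius element at a closed point of good reduction, with residue field $\mathbb F_q$, acts on this homology with algebraic eigenvalues of absolute value $q^{1/2}$ or $q$. Lift it to $\Phi\in A$ and fix an embedding $\overline{\Q}_\ell\subset\mathbb C$. On the $j$th lower central quotient of $\fn_n$, the eigenvalues of $\Phi$ have absolute value at least $q^{j/2}$. Since $G$ acts on that quotient through a finite group, any two elements of $\Phi G$ have a common power there. So on any $A$-stable subquotient of $\fn_n$, the absolute values depend only on the coset $\Phi G$. Choose $\Phi'\in\Phi G\cap A_v$. Then $\Phi'|_v\in\Phi G$ by \eqref{eq:diag}, so every absolute value on $\fr_n$ already occurs on $\fn_1$. The same then holds for $\fn_n$, and the nilpotency class of $\fn_n$ is bounded. Hence $\dim\fn_n$ is bounded.

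Applying this to all $\ell\leq d$, we find $n\geq1$ with $R_{n+1}$ open in $R_n$. Choose $j$ so that $N=R_n\cap\St_G(j)$ lies in $R_{n+1}$. Then $x*N\leq R_n\cap\St_G(j+1)\leq N$. The group $G/N$ is open in $G/R_n\times G_j$, so it is finitely generated and virtually nilpotent, and $\Lie_\ell(G/N)=\fn_n$.

Finally, $H$ contains $N^d$. If $\fn_n=0$, the $\ell$-part of $[G^d:H]$ is therefore finite. Conversely, suppose that this $\ell$-part is finite. Let $\overline U_\ell$ be the pro-$\ell$ factor of an open nilpotent subgroup of $G/N$. Then $H/N^d$ contains an open subgroup of $\overline U_\ell^{\,d}$, and so $R_1/N$ contains an open subgroup of $\overline U_\ell$. Hence $\fn_1=0$. All the $\fr_i$ then vanish, and $\fn_n=0$.
\end{proof}

\section{The diagonal automorphism}\label{sec:diag}

Fix such an $N$, and write $N^X=\prod_{x\in X}x*N$. This subgroup of $N$ is normal in $A$.

\begin{lemma}\label{lem:descent}
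Let $Z$ be a subset of $A/N$. Suppose that each element of $Z$ has a representative in $\St_A(1)$ whose first-level sections map into $Z$. Then every element of $Z$ is trivial.
\end{lemma}
\begin{proof}
Suppose that every element of $Z$ has a representative in $\St_A(n)$. The representatives in the hypothesis then have sections in $N\St_A(n)$. Multiplying by an element of $N^X$ moves them into $\St_A(n+1)$. So $Z$ has representatives in every $\St_A(n)$, and $N$ is closed.
\end{proof}

We will represent Galois elements with trivial cyclotomic character by elements that equal their own sections modulo $N$. This is first done after allowing denominators in $G/N$.

\subsection{Rational hulls}

Choose $U$, open in $G$ and normal in $A$, whose image $\overline U$ in $G/N$ is torsion-free and nilpotent. Take $G^\circ,Y,\theta,\tilde f$ from Lemma~\ref{lem:stable} and replace $U$ by $U\cap G^\circ$. By \eqref{eq:stable}, now $U^{(n)}=G^\circ$ for large $n$. The map $\tilde f$ sends the finite set $\Sigma=\theta^{-1}(P_\infty)$ onto itself, because $f$ permutes $P_\infty$ and the square is a fiber product. After replacing $f$ by an iterate, we may assume that
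\[
 U^{(1)}=G^\circ,\qquad \tilde f(b)=b\quad(b\in\Sigma).
\]
Fix $x\in X$. For each other $y\in X$ choose $g_y\in G^\circ$ with $g_yx=y$, and use $g_y\iota_x$ as $\iota_y$. Then all sections of $G^\circ$ lie in $G^\circ$. The properties of $N$ are unaffected.

Let $\cN=\prod_\ell\exp\Lie_\ell(G/N)$ be the Malcev completion of $\overline U$, and put
\[
 \cA=(\cN\rtimes A/N)\big/\{(u^{-1},u):u\in\overline U\}.
\]
This is a $\sigma$-compact locally compact group. It contains $A/N$ as a compact open subgroup, and $\cA/\cN=A/UN$. Let $V$ consist of the elements of $U\cap\St_G(1)$ whose first-level sections lie in $UN$. Its image $\overline V$ in $A/N^X$ embeds in $\overline U^X$. The same construction applied to $A/N^X$ and $\overline V$ gives groups $\cN'\trianglelefteq\cA'$. We use the same letter for a subgroup of $A$ and its images in $\cA$ and $\cA'$.

Continuous homomorphisms extend uniquely to Malcev completions, and injective ones remain injective. We obtain a projection $\pi:\cA'\to\cA$ with $\pi(\cN')=\cN$. We also obtain a section homomorphism $\cA'\to\cA\wr\operatorname{Sym}(X)$, which embeds $\cN'$ in $\cN^X$. Put $\cG=\cN G^\circ$ and $\cG'=\cN'G^\circ$. Sections of $\cG'$ lie in $\cG$.

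An extension of a finite group by $\cN$ or $\cN'$ splits, and any two complements are conjugate under the nilpotent group. Indeed, the lower central quotients are uniquely divisible, so their higher cohomology vanishes. Choose a complement $D'$ to $\cN'$ in $\cG'$. It is transitive on $X$, and $D=\pi(D')$ is a complement to $\cN$ in $\cG$. The normal subgroup $J=D'\cap\cN'U$ of $D'$ has finite image in $\cN$, so $\pi(J)=1$. Since $\phi_x(U_x)=G^\circ$, both $\phi_x(J_x)$ and $\phi_x(D'_x)$ are complements to $\cN$ in $\cG$. They therefore coincide. Let $\phi$ be $\phi_x$ followed by conjugation by an element of $\cN$, chosen so that
\begin{equation}\label{eq:D}
 \pi(D')=\phi(D'_x)=\phi(J_x)=D,\qquad \pi(J)=1 .
\end{equation}
Transitivity of $D'$ has two consequences that we use repeatedly.
\begin{itemize}
\item[(i)] If $s\in\cA'$ fixes the first level and commutes with $D'$, then its first-level sections are all conjugate to $\phi(s)$ under $\cG$.
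\item[(ii)] A $D'$-stable subspace of the Lie algebra of $\cN'$ on which $\phi$ vanishes is zero.
\end{itemize}

\subsection{Eigenvalues}

Fix a prime $\ell$, and let $\fn,\fn'$ be the $\ell$-components of the Lie algebras of $\cN,\cN'$. Consider the fixed subalgebras
\[
 \fe=\fn^D,\qquad \fe'=(\fn')^{D'},\qquad \fk=(\fn')^J .
\]
Averaging and \eqref{eq:D} give
\begin{equation}\label{eq:k}
 \pi(\fe')=\fe,\qquad\pi(\fk)=\fn,\qquad\phi(\fe')\subseteq\phi(\fk)\subseteq\fe .
\end{equation}
By (ii), $\phi$ is injective on $\fe'$. Comparing dimensions, both $\pi$ and $\phi$ are isomorphisms $\fe'\to\fe$. The \emph{diagonal automorphism} of $\fe$ is $T=\pi\phi^{-1}$. Informally, it sends $h$ to the element all of whose sections are $h$.

Let $M_\ell$ be the space of $G^\circ$-coinvariants of $\fn^\ab$. The natural map $\cN\to M_\ell$ extends uniquely to a homomorphism $\lambda:\cG\to M_\ell$. It is $A$-equivariant, and $\lambda(G^\circ)$ spans $M_\ell$. For $b\in Y$ let $\lambda_b$ be the value of $\lambda$ on a chosen inertia generator of $G^\circ$ over $b$. This depends only on $b$, and it vanishes for $b\notin\Sigma$ because the generator has finite order. Since $Y$ has genus zero, inertia generates $G^\circ$. So the $\lambda_b$ with $b\in\Sigma$ span $M_\ell$.

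\begin{proposition}\label{prop:T}
The natural map $\fe^\ab\to M_\ell$ is an isomorphism, and $T$ acts on the $j$th lower central quotient of $\fe$ as the scalar $d^j$. The space $M_\ell$ is nonzero exactly when $\ell\mid m$.
\end{proposition}
\begin{proof}
By averaging over $D$, the map $\fe\to M_\ell$ is onto with kernel $\fe\cap[\fn,\fn]$. An element $h$ of this kernel equals $\pi(h')$ for some $h'\in[\fk,\fk]$, by \eqref{eq:k}. Averaging over $D'$, we may take $h'\in\fe'$ as well. Then $T^{-1}h=\phi(h')\in[\fe,\fe]$, so $h\in[\fe,\fe]$. This proves the first claim.

We next show that
\begin{equation}\label{eq:transfer}
 \lambda(g)=\sum_{y\in X}\lambda(g|_y)\qquad(g\in G^\circ).
\end{equation}
Both sides are continuous homomorphisms, so it suffices to take an inertia generator $\gamma$ over a point $b\in Y$. Its cycles on $X$ correspond to the points $b'\in\tilde f^{-1}(b)$. A cycle of length $r$ through $y$ contributes $\lambda(\gamma^r|_y)=\lambda_{b'}$. If $b\in\Sigma$, its only preimage in $\Sigma$ is $b$. If $b\notin\Sigma$, it has no preimage in $\Sigma$. In both cases the sum is $\lambda_b$.

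The identity \eqref{eq:transfer} extends from $\overline V$ to $\cN'$, with $\lambda\pi$ on the left. By (i) it gives $\lambda(\pi s)=d\,\lambda(\phi s)$ for $s\in\exp\fe'$. Thus $T=d$ on $\fe^\ab$, which gives the scalars $d^j$.

If $\fn\neq0$, then $\fk\neq0$ by \eqref{eq:k}, and $\fe\neq0$ by (ii). So $M_\ell\neq0$ exactly when $\fn\neq0$. Proposition~\ref{prop:N} finishes the proof.
\end{proof}

\subsection{The Galois group}

Let $\rho$ be the action of $A$ on $\prod_{\ell\mid m}M_\ell$. In the next proof $T$ plays the part of Frobenius in Besser's construction of invariant paths \cite{besser}.

\begin{proposition}\label{prop:kernel}
The image of $\ker\rho$ in $A/G$ is finite.
\end{proposition}
\begin{proof}
Choose an open subgroup $B$ of $\ker\rho$ that fixes the first level, centralizes $G/V$, and satisfies $a|_x\equiv a\pmod{UN}$ for all $a\in B$. The last condition is open by \eqref{eq:diag}, since $G/UN$ is finite. It is enough to show that $B$ has finite image in $A/G$. Consider the closed subgroup
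\[
 \cS=\{s\in\cN'B: s\text{ commutes with }D'\text{ and }\pi(s)=\phi(s)\}\leq\cA'.
\]

We claim that $\cS\to\cN'B/\cN'$ is bijective. An element $a\in B$ normalizes $\cG'$ and acts trivially on $\cG'/\cN'$. By conjugacy of complements, some $s\in\cN'a$ normalizes $D'$, and it then centralizes $D'$. The other such elements of the coset are the $hs$ with $h\in(\cN')^{D'}$. Both $\pi(s)$ and $\phi(s)$ centralize $D$, and they agree modulo $\cN$. So $\pi(s)\phi(s)^{-1}$ lies in $\cN^D$. Writing $u=\phi(h)\in\cN^D$, the condition $hs\in\cS$ becomes
\[
 T(u)^{-1}u=\pi(s)\phi(s)^{-1}.
\]
On the $j$th lower central quotient, $1-T$ is the nonzero scalar $1-d^j$. Solving along the lower central series gives exactly one solution $u$. This proves the claim. By the open mapping theorem, $\cS$ is compact.

Let $s\in\cS$ and put $\bar s=\pi(s)=\phi(s)$. Fix $\ell$. Both $\pi$ and $\phi$ carry the action of $s$ on $\fe'$ to the action of $\bar s$ on $\fe$, so $\Ad\bar s$ commutes with $T$. The $d$-eigenspace of $T$ maps isomorphically onto $M_\ell$, on which $\bar s$ acts trivially. So $\bar s$ fixes this eigenspace pointwise. The eigenspace generates $\fe$, so $\bar s$ centralizes $\fe$. By \eqref{eq:k}, $\phi$ now vanishes on the $D'$-stable space $(\Ad s-1)\fk$. That space is zero by (ii). Hence $\bar s$ centralizes $\pi(\fk)=\fn$.

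This holds for every $\ell$, so $\bar s$ centralizes $\cG=\cN D$. By (i), all first-level sections of $s$ equal $\bar s$. The subgroup $\cS\cap(A/N^X)$ has finite index in $\cS$, since $\cS$ is compact. Lemma~\ref{lem:descent} applies to its image under $\pi$ and shows that this image is trivial. So $\cS$ has finite image in $A/G$, and by the claim that image is the image of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $f$ is not special. The group $\Gal(kE/K(t))$ permutes $\Sigma$. Let $\sigma$ lie in the open subgroup that fixes $\Sigma$ pointwise, and let $\chi$ be the cyclotomic character. If $\gamma$ is a chosen inertia generator of $G^\circ$ over $b\in\Sigma$, then $\sigma\gamma\sigma^{-1}$ is conjugate in $G^\circ$ to $\gamma^{\chi(\sigma)}$. This is the branch-cycle lemma. Thus $\sigma$ acts on $M_\ell$ as the scalar $\chi_\ell(\sigma)$.

The group $\rho(G)$ is finite, and $M_\ell\neq0$ for $\ell\mid m$. So the kernel of
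\[
 \Gal(k/K)\longrightarrow A/G\longrightarrow\rho(A)/\rho(G)
\]
is commensurable with $\Gal(k/K(\mu_{m^\infty}))$. The second arrow has finite kernel by Proposition~\ref{prop:kernel}. Hence $C_\infty(\mu_{m^\infty})$ is finite over both $C_\infty$ and $K(\mu_{m^\infty})$. Adjoining to $K$ generators of these two finite extensions gives $F$.

Let $\ell\mid m$. Some $\lambda_b$ is nonzero, so an inertia generator has order with infinite $\ell$-part. By Section~\ref{sec:inertia}, $\ell$ divides the local degree at a periodic critical point. To see that $\ell\mid d$, let $c$ be the nilpotency class of $\fn$, and use superscripts for lower central terms. Then $\fk^c\neq0$ by \eqref{eq:k}, so $\fe^c\neq0$ by (ii). The group $\exp\fe^c$ is central in $\cG$. Choose $0\neq h\in\fe'$ with $\phi(h)\in\fe^c$, so small that $\exp(\Z_\ell h)\subseteq\overline V$. For $r\in\Z_\ell$, all sections of $\exp(rh)$ equal $\exp(r\phi h)$ by (i), while its image under $\pi$ is $\exp(d^cr\phi h)$. If $\ell\nmid d$, Lemma~\ref{lem:descent} applies to $Z=\exp(\Z_\ell\phi h)$ and gives $h=0$, a contradiction. Both divisibility statements pass from an iterate to the original map.

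It remains to treat power maps and signed Chebyshev maps. Here $|G_n|$ is $d^n$ or $2d^n$ for $n\geq2$, so $m$ is the product of the primes dividing $d$. Over a field of definition of the conjugacy, $C_\infty$ is generated by $\mu_{d^\infty}$ or by its real parts; see \cite[Section 2 and Proposition 4.1]{peng}. These maps have a periodic critical point of local degree $d$.
\end{proof}

\section{Consequences and the three conjectures}\label{sec:cons}

The table lists some cases over a number field $K$. In the first three rows the map is not Latt\`es.
\begin{center}
\small
\begin{tabular}{@{}lll@{}}
\toprule
$f$ & $m$ & $C_\infty$ up to a finite extension\\
\midrule
no periodic critical point & $1$ & $K$\\
two critical points, both periodic & $\prod_{\ell\mid d}\ell$ & $K(\mu_{d^\infty})$\\
$(-3z^2+4z-1)/(4z-1)$ & $2$ & $K(\mu_{2^\infty})$\\
Latt\`es, with linear part $\alpha$ & & $K(\bigcup_n\ker\alpha^n)$\\
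\bottomrule
\end{tabular}
\end{center}
The first row extends the closed case of \cite[Theorem 3.1]{peng} to all degrees. The lower bounds in the next two rows were known \cite[Corollary 2.4]{hamblen-jones}, \cite[Theorem 2.1]{peng}. Theorem~\ref{thm:main} shows that they are sharp up to finite degree.

For the last row, let the cyclic elliptic cover of degree $q$ and the affine lift $\psi$ of $f$ be defined over $F$. Let $C_n$ be the constants at level $n$, and put $F_n=F(\ker\alpha^n)$. The proof of \cite[Proposition 4.1]{peng} gives $[F_n:F_n\cap FC_n]\leq q^3$. It also expresses the roots at level $n$ as the images of the translates of one generic point by $\ker\alpha^n$. These translates generate a regular extension of $F_n$. So $FC_n\subseteq F_n$, with degree at most $q^3$.

\begin{corollary}
Let $K$ be a number field. Then $C_\infty$ lies in a finite extension of $K(\mu_\infty)$ if and only if $f$ is not Latt\`es. For every $f$, the extension $C_\infty/K$ is finite if $I_n$ is bounded. Otherwise it contains an infinite abelian extension after a finite base change. In particular Conjectures 2 and 3 of \cite{peng} hold.
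\end{corollary}
\begin{proof}
An elliptic curve over a number field has finite torsion over the maximal cyclotomic extension of that field \cite{ribet}. With the last row of the table and Theorem~\ref{thm:main}, this gives the first claim. The others are \cite[Proposition 4.1]{peng} for Latt\`es maps. For the remaining maps they follow from the theorem, since $I_n$ is bounded exactly when $m=1$.
\end{proof}

\paragraph{The finite part.}
Take an elliptic curve over $\Q$ whose representation modulo a prime $\ell\geq5$ is surjective, and let $L$ be the map induced on the $x$-coordinate by multiplication by $\ell$. The constants of $L$ at level one have degree at most $8$ below the $\ell$-torsion field, so their Galois group is not solvable. They are also constants for $f(z)=L(z)\cdot L(z)$, which has a fixed critical point at infinity and is not Latt\`es. So $F/K$ cannot always be taken solvable. Our proof does not make $F$ explicit.

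\medskip
Peng asks what produces the mixed regime, in which $I_n$ is unbounded and $|G_n^\ab|$ is bounded. Apart from Latt\`es maps, it arises only by dividing a map with infinite abelianization by a finite symmetry group.

\begin{corollary}
If $f$ is not Latt\`es, there are a Galois cover $\theta:\Pp\to\Pp$ and a rational map $\tilde f$ with $\theta\tilde f=f\theta$ such that the geometric group of $\tilde f$ is open in $G$ and maps onto $\Z_\ell$ for every $\ell\mid m$. In the mixed regime $\deg\theta>1$.
\end{corollary}
\begin{proof}
If $f$ is not special, use $G^\circ$ and the nonzero lattices $\lambda(G^\circ)\subset M_\ell$. For power maps take $\theta=z$, and for signed Chebyshev maps take $\theta=z+1/z$. If $\deg\theta=1$ and $m>1$, then $G^\ab$ is infinite.
\end{proof}

Adams and Hyde proved the next statement for polynomials and expected it for rational maps \cite[Section 1.3]{adams-hyde}.

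\begin{corollary}
For every $f$, the outer action of $\Gal(C_\infty/K)$ on $G$ is faithful.
\end{corollary}
\begin{proof}
We must show that an element $a\in A$ centralizing $G$ lies in $G$. For any ray $(x_n)$, the vertices $x_n$ and $ax_n$ have the same stabilizer in $G$, so $k(x_n,ax_n)=k(x_n)$. If $f$ is not special, Proposition~\ref{prop:genus} gives $a=1$. If $f$ is special, the translations of the multiplicative or elliptic cover form a transitive abelian subgroup of each $G_n$. Such a subgroup is its own centralizer in the symmetric group, so $a\in G$.
\end{proof}

The remaining conjecture of \cite{peng} asserts that branching of $G$ implies branching of the discrete iterated monodromy group $\Gamma$. It is false.

\begin{proposition}
There is a PCF map of degree $60$ for which $G$ is branch and $\Gamma$ is not.
\end{proposition}
\begin{proof}
Let $f$ be the quotient map of the icosahedral group $A_5$. Choose coordinates in which its critical values are $0,1,\infty$ and each of them lies over itself. Then $P=P_\infty=\{0,1,\infty\}$, and $f$ is not special. The group $\St_G(n)$ acts on the children of a vertex at level $n$ through a normal subgroup of $A_5$. So $\St_G(n)/\St_G(n+1)$ is a power of $A_5$, and no finite quotient of $G$ has an abelian composition factor. The group $G/N$ of Proposition~\ref{prop:N} is therefore finite, and $G$ is branch.

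Let $\Pi=\pi_1(\Pp(\mathbb C)\setminus P)$, and let $\kappa:\Pi\to\Z^2$ be its abelianization. Checking on meridians, as for \eqref{eq:transfer}, gives $\kappa(g)=\sum_y\kappa(g|_y)$. The recursion on $\Pi$ is contracting \cite[Theorem 5.5.3]{nek}: one finite set contains all sufficiently deep sections of any given element. Suppose that $g$ acts trivially and $\kappa(g)\neq0$. Following sections with $\kappa\neq0$, we reach some $h\neq1$ that acts trivially and satisfies $h|_v=h$ at a vertex $v$ other than the root. All powers of $h$ have the same property, so they lie in the finite set. This is impossible in the free group $\Pi$. Hence $\kappa$ factors through $\Gamma$, and $\Gamma^{60}$ maps onto $\Z^{120}$.

On the other hand, $f^{-1}(P)$ has $30+20+12=62$ points and $f$ is Galois. So $\St_\Gamma(1)$ has $61$ generators, and its section image has infinite index in $\Gamma^{60}$. By the discrete criterion in \cite[Section 1.1]{peng}, $\Gamma$ is not branch.
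\end{proof}

\appendix
\section{The genus calculation}\label{app:genus}

We prove Proposition~\ref{prop:genus}. Call rays $\xi=(x_n)$ and $\eta=(y_n)$ \emph{linked} if every $k(x_n,y_n)$ has genus at most one. Suppose that two distinct rays are linked. Moving the root to their last common vertex, we may assume $x_1\neq y_1$. These assumptions survive passage to an iterate. We show that $f$ is special.

\paragraph{Equal ramification.}
Let $p$ be a point that is not exceptional for $f$. Give the places $\omega$ over $p$ their $G$-invariant probability measure. Then $x_n(\omega)=b$ has probability $d^{-n}\deg_bf^n$. Put
\[
 e_n=\deg_{x_n(\omega)}f^n,\qquad e_n'=\deg_{y_n(\omega)}f^n,\qquad e(\omega,\xi)=\lim e_n,\qquad e(\omega,\eta)=\lim e_n'.
\]
A limit is infinite only if the backward orbit stays in a critical cycle forever. This has probability zero, as $p$ is not exceptional.

Let $\delta_n=[k(x_n,y_n):k(x_n)]$. The curve of $k(x_n)$ has $d^n\,\mathbb E[1/e_n]$ points over $p$. The curve of $k(x_n,y_n)$ has $\delta_nd^n\,\mathbb E[1/\operatorname{lcm}(e_n,e_n')]$ such points. By Riemann--Hurwitz the total ramification between the two curves is at most $2\delta_n$, so
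\[
 \mathbb E\left[\frac1{e_n}-\frac1{\operatorname{lcm}(e_n,e_n')}\right]\leq2d^{-n}.
\]
Let $n\to\infty$ and exchange the roles of the rays. For any linked pair we obtain
\begin{equation}\label{eq:equal}
 e(\omega,\xi)=e(\omega,\eta)\quad\text{almost surely}.
\end{equation}

\paragraph{An infinite postcritical set.}
If $P$ is infinite, choose $p\in P$ that is not periodic, is not a critical value of $f$, and has just one preimage $p'$ in $P$. With positive probability both sides of \eqref{eq:equal} exceed one. At such a place $x_1(\omega)$ and $y_1(\omega)$ lie in $P$, so both equal $p'$. But distinct first-level roots have distinct values over a point that is not a critical value. So $P$ is finite. After passing to an iterate, every periodic point of $P$ is fixed.

\paragraph{A critical fixed point.}
Suppose that $p$ is fixed with local degree $\epsilon$, where $2\leq\epsilon<d$. Transport the linked pair to the subtree at $x_j$, and use an element of $G_{x_j}$ to move its first ray to $\xi$. This gives a ray linked to $\xi$ that leaves it just after level $j$. Thus there are infinitely many distinct rays $\eta^i=(y_n^i)$ linked to $\xi$.

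Let $\tau(\omega,\xi)$ be the largest $n$ with $x_n(\omega)=p$, and define $\tau(\omega,\eta^i)$ likewise. For every ray, $\epsilon^\tau\leq e\leq\beta\epsilon^\tau$. Choose an integer $c$ with $\epsilon^c\geq\beta$. By \eqref{eq:equal}, almost surely $\tau(\omega,\eta^i)\geq\tau(\omega,\xi)-c$ for all $i$.

Fix integers $j_0$ and $L$, and take $n\geq j_0+c$ with $y_n^1,\ldots,y_n^L$ distinct. On the Galois curve of level $n$, two of these functions pull back the diagonal of $\Pp\times\Pp$ to a divisor of degree $2|G_n|/d^n$. This curve has $|G_n|/r$ points over $p$, where $r$ is their ramification index. A point at which both functions take the value $b$ contributes at least $r/\deg_bf^n$ to the divisor. Almost surely this local degree is at most $e(\omega,\xi)\leq\beta\epsilon^{\tau(\omega,\xi)}$. Hence for $i\neq i'$,
\begin{equation}\label{eq:collide}
 \mathbb E\left[\frac{\mathbf 1\{y_n^i(\omega)=y_n^{i'}(\omega)\}}{\beta\epsilon^{\tau(\omega,\xi)}}\right]\leq2d^{-n}.
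\end{equation}
For $0\leq j<j_0$, the event $\tau(\omega,\xi)=n-j$ has probability $(1-\epsilon/d)(\epsilon/d)^{n-j}$. On this event all $L$ values $y_n^i(\omega)$ almost surely lie in $f^{-(j+c)}(p)$, which has at most $d^{j+c}$ points. By Cauchy--Schwarz, at least $L^2d^{-j-c}-L$ ordered pairs $i\neq i'$ then have equal values. Summing \eqref{eq:collide} over all pairs and dividing by $L^2d^{-n}$ gives
\[
 \frac{1-\epsilon/d}{\beta}\sum_{j=0}^{j_0-1}\left(d^{-c}-\frac{d^j}{L}\right)\leq2 .
\]
This fails when $j_0$ is large and $L$ is large in terms of $j_0$. So every critical fixed point is exceptional.

\paragraph{A noncritical fixed point.}
Let $p\in P$ be fixed and not critical. Choose a place $\omega_0$ with $x_n(\omega_0)=p$ for all $n$. Only one first-level root takes the value $p$ there, so $y_1(\omega_0)\neq p$. The point $y_1(\omega_0)$ is then not periodic, and $y_n(\omega_0)\notin P$ for large $n$. It follows that $e(\omega,\eta)$ has a constant finite value $r$ on an open neighborhood $\Omega$ of $\omega_0$.

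The map $\omega\mapsto(x_n(\omega))$ from places to backward orbits of $p$ is the quotient by the stabilizer of $\xi$, so it is open. For some $n$, therefore, the image of $\Omega$ contains every backward orbit that stays at $p$ through level $n$. Let $b\in f^{-j}(p)\setminus P$. The places in $\Omega$ with $x_{n+j}(\omega)=b$ form a nonempty open set, on which $e(\omega,\xi)=\deg_bf^j$. By \eqref{eq:equal}, $\deg_bf^j=r$.

For arbitrary $b\in f^{-j}(p)$ put $\nu(b)=r/\deg_bf^j$. This is independent of $j$, because $p$ is not critical. It is an integer, because $b$ has an iterated preimage outside $P$. Make this definition for each noncritical fixed point of $P$, and put $\nu=1$ at all other points that are not exceptional. Every critical point is exceptional or lies over one of these fixed points. So, away from the exceptional set, $\nu$ is a positive integer function that equals $1$ outside $P$ and satisfies
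\[
 \nu(f(b))=\nu(b)\deg_bf .
\]
A rational map admitting such a function is a finite quotient of an affine map, that is, a power, signed Chebyshev or Latt\`es map \cite[Theorem 4.1]{milnor}. Thus $f$ is special, which proves Proposition~\ref{prop:genus}.\qed

\end{document}
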